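\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\la}{\longrightarrow}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sEnd}{\mathcal{E}nd\,}
\newcommand{\Pol}{\operatorname{Pol}}

\begin{document}

\begin{center}
{\bf\large Brill--Noether theory of vector bundles on curves of fixed gonality}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
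\end{center}

\medskip

\noindent
{\bf Abstract.}
An existence theorem is proved for stable bundles of rank $r$ with prescribed direct image on a general cover of $\PP$ of degree $\nu$ and genus $g$. It holds for an explicit class of splitting types, up to expected codimension $r^2g-O(\sqrt g)$, a bound whose leading term is optimal. As a consequence, components of Brill--Noether loci of every rank are constructed on the general $\nu$-gonal curve, and their dimensions are computed.

\section{Introduction}

This paper concerns the existence of stable vector bundles with many sections on a general curve of given gonality. We work over $\C$. If $f:C\to\PP$ has degree $\nu$ and $E$ has rank $r$ on $C$, then
\[
f_*E\cong\OO(e):=\OO(e_1)\oplus\dots\oplus\OO(e_n),\qquad n=r\nu,\quad e_1\geq\dots\geq e_n .
\]
The sequence $e$, called the splitting type of $E$, records the cohomology of all twists of $E$ by the pencil. The bundles of type $e$ are expected to form a locus of codimension
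\[
u(e)=h^1(\sEnd\OO(e))=\sum_{i<l}\max\{0,e_i-e_l-1\}.
\]

For line bundles the picture is well understood. The dimension of $W^r_d$ on a general $\nu$-gonal curve was found by Pflueger \cite{Pf} and Jensen--Ranganathan \cite{JR}. Its components were then explained through splitting types by Cook-Powell--Jensen \cite{CPJ} and H.~Larson \cite{HL}; see also \cite{LLV}. By \cite{HL}, on a general cover of genus $g$ the type $e$ occurs exactly when $u(e)\leq g$, and the corresponding locus is smooth of codimension $u(e)$.

In higher rank much less is known. On a general curve, Teixidor i Bigas \cite{Te} constructed Brill--Noether components of the expected dimension, in a range obtained by rounding the numerical data to multiples of the rank. On a general $\nu$-gonal curve, Choi, Flamini and Kim \cite{CFK1,CFK2,CFK3} have studied bundles of rank two and small speciality, finding components both of the expected and of larger dimension.

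We consider the existence problem in arbitrary rank: for which $e$ does a general cover carry a stable bundle of type $e$ at which the splitting locus is smooth of codimension $u(e)$? A necessary condition is $u(e)\leq r^2(g-1)+1$. We prove in Theorem~\ref{main} that
\[
u(e)\leq r^2g-c\sqrt g,\qquad c=c(r,\nu),
\]
is sufficient, provided that the gaps $e_j-e_{j+1}\geq2$ occur only at certain indices $j$, which we call admissible. The indices $j<r$ and $j>n-r$ must be excluded from any such statement (Remark~\ref{ends}). In rank two, for even $\nu\geq 6$, all the other indices are admissible; for odd $\nu\geq7$ we miss only $j=\nu$. In any rank, the admissible indices include every $j$ with $r\leq j\leq\nu/r^2$. Corollary~\ref{BN} gives the resulting components of Brill--Noether loci, with no bound on the number of sections or on the speciality other than the one on $u(e)$.

Gaps at multiples of $r$ can be produced by sums of copies of a line bundle; the difficulty lies in the other indices. To reach them we map $C$ to a Grassmannian and repeatedly attach, inside a fibre of $f$, a rational curve on which the tangent bundle is perfectly balanced. Attaching rational curves in order to prove existence theorems is a method of E.~Larson \cite{EL}, developed for blow-ups of projective space by Cela and Lian \cite{CL}. Here it controls only the top part of the direct image. The main point of the paper is that the curves can be chosen so that the remaining part stays nearly balanced; this follows from a semistability property, Proposition~\ref{ss}.

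Section~\ref{setup} contains the deformation theory, including a gluing lemma modelled on the smoothing of chains of free rational curves \cite[II.7]{Ko}. Section~\ref{curves} deals with rational curves in Grassmannians, and Section~\ref{existence} with the existence theorem.

Our answer is asymptotic, and less complete than the one in rank one. We do not know whether the term $c\sqrt g$ can be replaced by a constant, nor what happens at the non-admissible indices between $r$ and $n-r$. Also, we construct components but do not classify them.

\section{Set-up}\label{setup}

\subsection{Covers and splitting types}
Fix $\nu\geq2$. A \emph{cover} is a finite map $f:C\to\PP$ of degree $\nu$, where $C$ is a smooth projective curve, possibly disconnected. We put
\[
N(f)=\nu-\chi(\OO_C)=-\deg f_*\OO_C ,
\]
so that $N(f)=g+\nu-1$ if $C$ is connected of genus $g$. A \emph{general cover of genus $g$} is a general point of the irreducible Hurwitz space of connected simply branched covers. For a sheaf $F$ on $C$ we write $F(a)=F\otimes f^*\OO(a)$.

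Let $|e|=\sum e_i$. We write $e\preceq e'$ if $|e|=|e'|$ and $e_1+\dots+e_i\leq e'_1+\dots+e'_i$ for every $i$. Recall that the types occurring in a versal deformation of $\OO(e')$ are exactly the $e\preceq e'$. We denote by $\omega_j$ the type $(1,\dots,1,0,\dots,0)$ with $j$ ones.

\begin{remark}\label{elem}
The automorphisms of $\OO(e)$ act on a fibre as the full stabilizer of the Harder--Narasimhan flag. Hence any subspace $\Phi$ of the fibre is a coordinate subspace for some splitting. Allowing simple poles in the directions of $\Phi$ raises $\dim \Phi$ of the $e_i$ by one. The number of raised entries with $e_i\geq a$ is the dimension of the intersection of $\Phi$ with the fibre of $\bigoplus_{e_i\geq a}\OO(e_i)$.
\end{remark}

\begin{defi}
Let $E$ be a vector bundle on a cover, and $W=f_*E$, so that $f_*\sEnd E\subset\sEnd W$. We call $E$ \emph{regular} if
\[
H^1(C,\sEnd E)\la H^1(\PP,\sEnd W)
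\]
is surjective, and \emph{free} if the same holds after twisting both sheaves by $\OO(-1)$.
\end{defi}

Apply Serre duality to the quotient $\sEnd W/f_*\sEnd E$. We find that $E$ is regular (respectively free) if and only if no nonzero $\psi\in\Hom(W,W(-2))$ (respectively $\psi\in\Hom(W,W(-1))$) satisfies
\begin{equation}\label{trace}
\operatorname{tr}(\psi\xi)=0\quad\text{for all $\xi$ in the generic fibre of $f_*\sEnd E$.}
\end{equation}

\begin{lemma}\label{ops}
Let $E$ be free.
\begin{enumerate}[(i)]
\item The bundles $E(a)$, $E^{\oplus\gamma}$ and $E^\vee\otimes\omega_{C/\PP}$ are free; the direct image of the last one is $W^\vee$.
\item Embed $E$ in $E(1)$ by a linear form on $\PP$. Every $E'$ with $E\subset E'\subset E(1)$ is regular.
\end{enumerate}
\end{lemma}
\begin{proof}
For twists and direct sums (i) is clear. For the dual it follows from duality for $f$, under which endomorphisms act by their transposes. In (ii), let $W'=f_*E'$. A nonzero $\psi:W'\to W'(-2)$ satisfying \eqref{trace} gives a nonzero map $W\to W'\to W'(-2)\to W(-1)$ which also satisfies \eqref{trace}.
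\end{proof}

\begin{lemma}\label{range}
If $C$ is connected of genus $g$ and $E$ is regular of type $e$, then $e_1-e_n\leq \frac{g}{\nu-1}+2$.
\end{lemma}
\begin{proof}
Write $f_*\OO_C=\OO\oplus\bigoplus_{i=1}^{\nu-1}\OO(-t_i)$, where $\sum t_i=g+\nu-1$. For $t=\min t_i$ there is $s\in H^0(\OO_C(t))$ which is not pulled back from $\PP$. Let $\psi_0:W\to W(e_n-e_1)$ be the map of rank one sending the last summand onto the first. As $s$ commutes with $f_*\sEnd E$, the commutator $[s,\psi_0]:W\to W(t+e_n-e_1)$ satisfies \eqref{trace}. It is nonzero: otherwise multiplication by $s$ would have an eigenvector over the function field of $\PP$, and $s$ would be a pull-back. Therefore $t+e_n-e_1\geq-1$.
\end{proof}

\subsection{Deformations of quotients}
Let $V$ be a bundle on $\PP$. We call a map $\varphi:f^*V\to E$ \emph{free} if
\[
H^1(\sEnd E(-1))\la H^1(\sHom(f^*V,E)(-1))
\]
is surjective. By Serre duality this means that
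\begin{equation}\label{petri}
\varphi\circ\psi\neq0\quad\text{for every nonzero }\psi:E\to f^*V\otimes\omega_C(1).
\end{equation}
If $\varphi$ is surjective with kernel $S$, put $\TT=\sHom(S,E)$. The sequence
\[
0\la\sEnd E\la\sHom(f^*V,E)\la\TT\la0
\]
shows that $\varphi$ is free if and only if $H^1(\TT(-1))=0$. For the canonical surjection $f^*f_*E\to E$, this says that $E$ is free, while $H^1(\TT)=0$ says that $E$ is regular.

We use two standard facts on Quot schemes, at a locally free quotient.
\begin{enumerate}[(A)]
\item If $H^1(\TT)=0$, the quotient extends along every small deformation of the curve and of the bundle being quotiented. This holds for nodal curves as well.
\item If $H^1(\TT(-1))=0$, restriction to an unramified fibre of $f$ is a smooth map from a neighbourhood of $\varphi$ in the Quot scheme to a product of $\nu$ Grassmannians.
\end{enumerate}

\begin{lemma}\label{regular}
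Let $E$ be stable and regular of type $e'$ on a connected cover of genus $g$. For every $e\preceq e'$, a general cover of genus $g$ carries a stable regular bundle of type $e$. At such a bundle, the locus of stable bundles of type $e$ is smooth of dimension $r^2(g-1)+1-u(e)$.
\end{lemma}
\begin{proof}
Regularity says that direct image is a submersion from the deformation space of $E$ to the versal deformation space of $f_*E$. This gives the last assertion, and shows that there are bundles of type $e$ arbitrarily close to $E$. They are stable and regular, both conditions being open.

By (A), such a bundle, as a quotient of $f^*\OO(e)$, extends to all nearby covers, and $\OO(e)\to f_*E$ remains an isomorphism. Every connected cover is a limit of simply branched ones. So the constructible subset of the Hurwitz space where the required bundle exists contains a nonempty analytic open set, hence a dense Zariski open set.
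\end{proof}

\subsection{Gluing}
For a bundle $E$ of rank $r\geq2$ on a smooth connected curve, put
\[
\sigma(E)=\max\{\mu(F)-\mu(E): F\subset E \text{ a nonzero proper subbundle}\}.
\]
On a nodal or disconnected curve with smooth components, let $\sigma(E)$ be the sum of these numbers over the components. On a smooth curve, an elementary modification of length one changes $\sigma$ by at most one, and $\sigma$ is upper semicontinuous in families.

If $(X_\epsilon,E_\epsilon)$ is a smoothing of a connected nodal $(X,E)$ with smooth components, then
\begin{equation}\label{sigma}
\sigma(E_\epsilon)\leq\sigma(E)\quad\text{for small }\epsilon
\end{equation}
(compare \cite[\S2]{CLV}). Indeed, let $F_0\subset E$ be a flat limit of subsheaves $F_\epsilon$ of rank $s$, and let $F_Z$ be the subbundle it generates on a component $Z$. At each node the sections of $F_0$ satisfy at least $s$ matching conditions. Hence $\chi(F_0)\leq\sum\chi(F_Z)-s\cdot\#\{\text{nodes}\}$, that is, $\deg F_\epsilon\leq\sum\deg F_Z$. Properness of the relative Quot space gives \eqref{sigma}.

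\begin{lemma}\label{glue}
Let $E$, $E'$ be free bundles of rank $r\geq2$ and types $e$, $e'$ on covers $f:C\to\PP$, $f':C'\to\PP$. There is a free bundle $E''$ of type $e+e'$ on a cover $f''$, with
\[
N(f'')=N(f)+N(f'),\qquad \sigma(E'')\leq\sigma(E)+\sigma(E').
\]
If $C'$ is connected, so is the new cover.
\end{lemma}
\begin{proof}
Join the two base lines at points over which the covers are unramified, and join $C$ to $C'$ along the two fibres. The resulting map $X\to\PP\cup\PP$ is \'etale over the node. By plumbing, it extends to a family of covers over a smoothing of $\PP\cup\PP$. On the total space of this smoothing let $\mathcal W$ be a sum of $n$ line bundles, of bidegrees $(e_i,e_i')$ on the central fibre.

View $E$ and $E'$ as quotients of $f^*\OO(e)$ and $f'^*\OO(e')$. The following conditions are Zariski open in the Quot scheme: the quotient is locally free, the quotient map is free, $\OO(e)$ maps isomorphically to the direct image, and $\sigma$ is at most its initial value. By (B), the restrictions of such quotients to the fibre over the node fill a dense open set in the product of Grassmannians. The same holds on $C'$. We may therefore assume that the two quotients agree there, and so define a quotient on $X$.

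For $a=0,1$ the sequence
\[
0\la\TT_{C'}(-1)\la\TT_X(-a,0)\la\TT_C(-a)\la0
\]
gives $H^1(\TT_X(-a,0))=0$. By (A) the quotient extends to the nearby covers, and by semicontinuity it is free there. The map from $\mathcal W$ to its direct image is an isomorphism on the central fibre, hence nearby; thus the type is $e+e'$. Finally $\chi(\OO_X)=\chi(\OO_C)+\chi(\OO_{C'})-\nu$, and \eqref{sigma} applies to each connected component of $X$.
\end{proof}

\section{Rational curves in Grassmannians}\label{curves}

Throughout this section $j\geq r\geq1$ are \emph{coprime}, and
\[
b=j-r,\qquad m=j+1 .
\]
Let $V$ be a vector space of dimension $j$ and $\G$ the Grassmannian of its $r$-dimensional quotients.

\subsection{Balanced curves}
A map $R=\PP\to\G$, given by $0\to S\to V\otimes\OO\to E\to0$, is \emph{balanced} if
\[
S\cong\OO(-r)^b,\qquad E\cong\OO(b)^r .
\]
Then $\TT\cong\OO(j)^{rb}$.

The osculating spaces of a rational normal curve give an example. Let $\Pol_d$ be the space of polynomials in $y$ of degree at most $d$, and take $V^\vee=\Pol_{j-1}$. For a coordinate $z$ on $R$ there is an exact sequence
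\begin{equation}\label{osc}
0\la\Pol_{r-1}\otimes\OO(-b)\la\Pol_{j-1}\otimes\OO\la\Pol_{b-1}\otimes\OO(r)\la0 .
\end{equation}
The first map is multiplication by $(y-z)^b$. The second polarizes a polynomial to a symmetric multi-affine function of $j-1$ variables, and sets $r$ of them equal to $z$ and the others equal to $y$.

Let $x=(x_1,\dots,x_m)$ be distinct points of $\C\subset R$, and $D=\sum x_i$. Since $\TT(-D)$ has no cohomology, evaluation at $x$ is \'etale on the space of balanced maps. Hence the pairs $((E_1,\dots,E_m),x)$ such that some balanced map sends $x_i$ to $E_i\in\G$ for all $i$ form a dense open subset of $\G^m\times\C^m$. Fix such a pair, regard $E_i^\vee$ as a subspace of $V^\vee$, and put
\[
\Lambda=\Bigl\{\lambda\in\bigoplus_{i=1}^mE_i^\vee:\ \sum\lambda_i=0\Bigr\}.
\]

Let $\HH$ be the sheaf of $V^\vee$-valued $1$-forms on $R$ with at most simple poles on $D$ and residue at $x_i$ in $E_i^\vee$. Residues identify $H^0(\HH)$ with $\Lambda$. The sequence
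\[
0\la E^\vee\otimes\omega_R(D)\la\HH\la S^\vee\otimes\omega_R\la0
\]
has outer terms $\OO(r-1)^r$ and $\OO(r-2)^b$. We set
\[
\Phi(x)=H^0(E^\vee\otimes\omega_R(D))\subset\Lambda .
\]
By Serre duality $\Phi(x)$ is the annihilator of $H^0(R,E)\subset\bigoplus E_i$, and
\begin{equation}\label{dims}
\dim\Phi(x)=r^2,\qquad\dim\Lambda=mr-j=r^2+(r-1)b .
\end{equation}

For $\lambda\in\bigoplus E_i^\vee$ put $M_a(\lambda)=\sum x_i^a\lambda_i$. The form $\sum\lambda_i\,dz/(z-x_i)$ vanishes to order $a$ at infinity if and only if $M_0(\lambda)=\dots=M_a(\lambda)=0$. Thus
\[
\Phi_0(x):=\ker(M_0,\dots,M_{r-1})=H^0(\HH(1-r))
\]
has dimension $r$ and projects isomorphically onto each $E_i^\vee$. Moreover
\begin{equation}\label{tensor}
\Phi(x)=H^0(\OO(r-1))\otimes\Phi_0(x),
\end{equation}
where a polynomial $\ell$ acts by $(\lambda_i)\mapsto(\ell(x_i)\lambda_i)$. In particular, $\Phi(x)$ depends algebraically on $x$ and on the $E_i$, and it projects isomorphically onto the sum of any $r$ of the $E_i^\vee$.

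Now keep the $E_i$ fixed and let $x$ vary. For a subspace $T\subset\Lambda$, we denote by $p(T)$ the dimension of $T\cap\Phi(x)$ for general $x$.

\begin{lemma}\label{rigid}
Let $T\subset\Lambda$, let $p=p(T)$, and let $T_i$ be the image of $T$ in $E_i^\vee$. If $p>0$ and $\dim T_i\leq p/r$ for every $i$, then $T=\Lambda$.
\end{lemma}
\begin{proof}
Take $x$ general and put $P=T\cap\Phi(x)$. For every set $J$ of $r$ indices, $P$ injects into $\bigoplus_{i\in J}T_i$. So each $T_i$ has dimension $\rho:=p/r$, and these injections are bijective.

Identify all the $E_i^\vee$ with $\Phi_0(x)$. Given $i\neq l$, choose $J$ containing $i$ and not $l$. For $v\in T_i$, the element of $P$ with component $v$ at $i$ and zero on $J\smallsetminus\{i\}$ is $\ell\otimes v$, where $\ell(x_l)\neq0$. Hence $T_i\subset T_l$. So all the $T_i$ correspond to a single subspace $U\subset\Phi_0(x)$, and $P=H^0(\OO(r-1))\otimes U$. In particular $T\cap\Phi_0(x)$ has dimension $\rho$ and projects onto every $T_i$.

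Let $\lambda(x)\in T\cap\Phi_0(x)$ vary holomorphically. Differentiating $M_a(\lambda(x))=0$, we see that $\lambda'=\partial\lambda/\partial x_i$, which lies in $T$, satisfies
\[
M_a(\lambda')=-a\,x_i^{a-1}\lambda_i,\qquad 1\leq a\leq r-1 .
\]
Here $i$ and $\lambda_i\in T_i$ are arbitrary. Therefore the rank of $(M_1,\dots,M_{r-1})$ on $T$, which is $\dim T-\rho$, is at least the rank of $(M_0,\dots,M_{r-2})$ on $\bigoplus T_i$.

Let $j'=\dim\sum T_i$. Define $\HH'\subset\HH$ in the same way as $\HH$, using the space $\sum T_i$ and its subspaces $T_i$. It has rank $j'$ and degree $m\rho-2j'$. Put $h_a=h^0(\HH'(-a))$; for $a\geq-1$ this is the dimension of the kernel of $(M_0,\dots,M_a)$ on $\bigoplus T_i$. We have
\[
h_r=0,\qquad h_{r-1}=\rho,\qquad \dim T\leq h_0=m\rho-j' .
\]
The previous paragraph says that $\dim T-\rho\geq m\rho-h_{r-2}$, so
\begin{equation}\label{count}
h_{r-2}-h_{r-1}\geq m\rho-\dim T\geq j' .
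\end{equation}
The left side is the number of summands of $\HH'$ of degree at least $r-2$. Hence equality holds throughout \eqref{count}, and $\HH'\cong\OO(r-1)^\rho\oplus\OO(r-2)^{j'-\rho}$. Comparing degrees gives $j\rho=rj'$. As $r$ and $j$ are coprime and $0<\rho\leq r$, we get $\rho=r$ and $j'=j$. Thus $\dim T=mr-j$.
\end{proof}

In rank two a stronger bound is available.

\begin{lemma}\label{two}
Let $r=2$ and $j\geq5$. For general $E_1,\dots,E_m$, every $T\subset\Lambda$ satisfies
\[
4\dim T\geq p(T)\dim\Lambda .
\]
\end{lemma}
\begin{proof}
Here $\dim\Lambda=4+b$ and $b\geq3$. Let $\partial_i:\Phi(x)\to\Lambda/\Phi(x)$ be the derivative of the subspace $\Phi(x)$ with respect to $x_i$. If $x$ is general and $P=T\cap\Phi(x)$, then $\sum_i\partial_iP$ lies in the image of $T$, which has dimension $\dim T-p(T)$. It therefore suffices to prove that, for general $(E_i)$ and $x$,
\begin{equation}\label{kron}
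4\dim\sum_i\partial_iP\geq b\dim P\quad\text{for every subspace }P\subset\Phi(x).
\end{equation}
This condition is open, so we may check it for the points $x_i$ of the curve \eqref{osc}.

Put $\Pi(z)=\prod(z-x_i)$. The elements of $\Phi(x)$ are the forms
\[
\lambda_v=v(z,y)\,(y-z)^b\,dz/\Pi(z),
\]
where $v$ has degree at most one in each variable. Also $\Lambda/\Phi(x)=H^0(S^\vee\otimes\omega_R)=\Pol_{b-1}\,dz$, so the class of a form is determined by its value at one point.

Take $v=(z-w)q(y)$, with $w\notin D$. Extend $\lambda=\lambda_v$ to a family of elements of $\Phi(x)$ vanishing at $w$, so that $\sum_l\lambda_l/(w-x_l)=0$ identically in $x$. Differentiating, the form attached to $\partial\lambda/\partial x_i$ takes at $w$ the value
\[
-\frac{\lambda_i\,dz}{(w-x_i)^2}=\frac{q(y)\,Y^b\,dz}{\tau\,\Pi'(x_i)},\qquad Y=y-x_i,\quad\tau=w-x_i .
\]
At $z=w$ the second map of \eqref{osc} acts by
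\[
Y^{b}\longmapsto\frac{2\tau Y^{b-1}+(b-1)\tau^2Y^{b-2}}{b+1},\qquad Y^{b+1}\longmapsto\tau^2Y^{b-1}.
\]
We obtain
\begin{equation}\label{deriv}
(b+1)\,\Pi'(x_i)\,\partial_i\lambda_v=\beta(x_i)\,Y^{b-1}-(b-1)\,\alpha(x_i)\,Y^{b-2},
\end{equation}
where $\alpha(t)=v(t,t)$ and $\beta(t)=\bigl(2\partial_zv-(b+1)\partial_yv\bigr)(t,t)$. By linearity, \eqref{deriv} holds for all $v$. If $v=v_0+v_1z+v_2y+v_3zy$, then
\[
\alpha=v_0+(v_1+v_2)t+v_3t^2,\qquad\beta=2v_1-(b+1)v_2-(b-1)v_3t .
\]
Note that $\alpha=\beta=0$ only for $v=0$.

A linear form on $\Pol_{b-1}$ is determined by its value $G(t)$ on $(y-t)^{b-1}$, a polynomial of degree at most $b-1$. By \eqref{deriv}, the form kills all the $\partial_i\lambda_v$ if and only if $\alpha G'+\beta G$ vanishes at all the $x_i$. As $m>b$, this means
\[
\alpha G'+\beta G=0 .
\]

For fixed $v\neq0$, the solutions $G$ form a space of dimension at most one. So $\dim\sum\partial_iP\geq b-1\geq b/2$ if $P\neq0$, which gives \eqref{kron} for $\dim P\leq2$.

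For fixed $G\neq0$, the solutions $v$ form a space of dimension at most two. Indeed, if $G'\neq0$ they are determined by $\beta$, and if $G'=0$ they are given by the two independent equations $\beta=0$. So $\sum\partial_iP=\Pol_{b-1}$ if $\dim P\geq3$, and \eqref{kron} is proved.
\end{proof}

\subsection{A semistability property}
Assume $\nu\geq m$, and let $(E_1,\dots,E_\nu)\in\G^\nu$ be general. For $J\subset\{1,\dots,\nu\}$ put
\[
\Lambda_J=\ker\Bigl(\bigoplus_{i\in J}E_i^\vee\to V^\vee\Bigr).
\]
We write $\widehat\Lambda$ for the largest of these spaces; its dimension is $h:=r\nu-j$. For each subset $I$ with $m$ elements, the construction above gives subspaces $\Phi_I(x)\subset\Lambda_I\subset\widehat\Lambda$. For $T\subset\widehat\Lambda$, let $p_I(T)$ be the dimension of $T\cap\Phi_I(x)$ for general $x$, and let $\overline p(T)$ be the average of the $p_I(T)$ over all $I$.

\begin{prop}\label{ss}
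Let $\nu\geq m$. Assume either that
\begin{equation}\label{large}
(\nu-m)r\geq(r^2-1)(r-1)b,
\end{equation}
or that $r=2$ and $j\geq5$. Then, for general $(E_1,\dots,E_\nu)$,
\[
\overline p(T)\leq\frac{r^2}{h}\dim T\quad\text{for every subspace }T\subset\widehat\Lambda .
\]
\end{prop}
\begin{proof}
The function $\delta(T)=h\,\overline p(T)-r^2\dim T$ satisfies
\[
\delta(T+T')+\delta(T\cap T')\geq\delta(T)+\delta(T').
\]
Hence there is a unique largest subspace $T$ at which $\delta$ is maximal. We must show $\delta(T)\leq0$.

The numbers $p_I(T)$ and $\dim(T\cap\Lambda_J)$ are constructible functions of the point of $\G^\nu$, so they are constant on a dense open set. By uniqueness, $T$ is compatible with permutations of the $E_i$. As $\G^\nu$ is irreducible, at a general point $p_I(T)=p$ does not depend on $I$, and $\dim(T\cap\Lambda_J)=t_l$ depends only on $l=\#J$. We may assume $p>0$.

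For $i\in J$, the difference $t_l-t_{l-1}$ is the dimension of the image of $T\cap\Lambda_J$ in $E_i^\vee$. So it does not decrease with $l$. Putting $\rho=t_m-t_{m-1}$, we have
\[
\dim T\geq t_m+(\nu-m)\rho,\qquad h=\dim\Lambda_I+(\nu-m)r,
\]
and therefore
\begin{equation}\label{delta}
-\delta(T)\geq\bigl(r^2t_m-p\dim\Lambda_I\bigr)+(\nu-m)\,r\,(r\rho-p).
\end{equation}

Since $\Phi_I(x)$ injects into the sum of any $r$ of the $E_i^\vee$, $i\in I$, we have $r\rho\geq p$. If $r=2$ and $j\geq5$, the first term of \eqref{delta} is nonnegative by Lemma~\ref{two}, and we are done.

Now assume \eqref{large}. If $r\rho=p$, then Lemma~\ref{rigid} gives $\Lambda_I\subset T$, and both terms vanish. Otherwise $r\rho-p\geq1$ and $p\leq r^2-1$. Using $t_m\geq p$ and \eqref{dims}, we get
\[
-\delta(T)\geq(\nu-m)r-p(r-1)b\geq0 .\qedhere
\]
\end{proof}

\section{The existence theorem}\label{existence}

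\subsection{Splitting loci}
We return to an arbitrary rank $r\geq2$, with $n=r\nu$.

\begin{defi}\label{adm}
Let $j\geq r$, and write $j/r=j_0/r_0$ in lowest terms. We call $j$ \emph{good} if one of the following holds:
\begin{enumerate}[(a)]
\item $r_0=1$ and $\nu>j_0$;
\item $r_0=2$ and $\nu>\max\{j_0,5\}$;
\item $r_0\geq3$ and $\nu\geq r_0^2j_0$.
\end{enumerate}
An index $1\leq j\leq n-1$ is \emph{admissible} if $j$ or $n-j$ is good.
\end{defi}

If $j$ is good, the pair $(r_0,j_0)$ satisfies the hypothesis of Proposition~\ref{ss}. Indeed, \eqref{large} holds in cases (a) and (c), and in case (b) when $j_0=3$. Every multiple of $r$ between $r$ and $n-r$ is admissible. If $r=2$ and $\nu\geq6$, the admissible indices are $2,\dots,2\nu-2$, with the exception of $\nu$ when $\nu$ is odd.

\begin{thm}\label{main}
For $r,\nu\geq2$ there is a constant $c=c(r,\nu)$ with the following property. Let $g\geq2$, and let $e$ be a splitting type of length $n=r\nu$ such that
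\begin{enumerate}[(i)]
\item $e_j-e_{j+1}\leq1$ for every non-admissible index $j$;
\item $u(e)\leq r^2g-c\sqrt g$.
\end{enumerate}
Then a general cover of degree $\nu$ and genus $g$ carries a stable regular bundle of rank $r$ and type $e$. In particular, the locus of stable bundles of type $e$ has a generically smooth component of dimension $r^2(g-1)+1-u(e)$.
\end{thm}

\begin{remark}\label{ends}
A stable regular bundle has $u(e)\leq r^2(g-1)+1$, so the leading term of (ii) is optimal. For $e=a\omega_j$ with $a\geq1$, Lemma~\ref{range} imposes the further condition
\[
u(e)=j(n-j)(a-1)\leq\frac{j(n-j)}{\nu-1}\,(g+\nu-1).
\]
If $j<r$ or $j>n-r$, the coefficient of $g$ is less than $r^2$. So the theorem would be false if any of these indices were allowed.
\end{remark}

For the proof we first treat types with a single gap. All implied constants below depend only on $r$ and $\nu$.

\begin{prop}\label{block}
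For every admissible $j$ and every integer $a\geq1$ there is a free bundle $E$ of rank $r$ and type $a\omega_j$ on a cover $f$, with
\[
N(f)\leq\frac{j(n-j)}{r^2}\,a+O(\sqrt a),\qquad\sigma(E)\leq O(\sqrt a).
\]
\end{prop}
\begin{proof}
We shall obtain $E$ by $O(\sqrt a)$ elementary modifications from a bundle which is semistable on each component of the cover; this implies the bound on $\sigma$. This property, and the ratio $j(n-j)/r^2$, are preserved by the operations of Lemma~\ref{ops}(i). Passing to the dual, we may assume that $j$ is good. Taking direct sums, we may replace $(r,j)$ by $(r_0,j_0)$. So from now on $r\geq1$ and $j$ are coprime, Proposition~\ref{ss} applies, and we use the notation of Section~\ref{curves}.

\begin{claim}\label{steps}
For every $s\geq0$ there are a cover $f:C\to\PP$ with $N(f)=js$, and a free surjection $\varphi:V\otimes\OO_C\to E$, such that:
\begin{enumerate}[(1)]
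\item $E$ has rank $r$ and is semistable on each component of $C$;
\item $V\otimes\OO$ is a subbundle of $W=f_*E$, with quotient $Q\cong\bigoplus_{i=1}^h\OO(-a_i)$;
\item $a_i\geq0$, \ $\sum a_i=r^2s$, \ and \ $\Delta:=\sum a_i^2-\frac1h\bigl(\sum a_i\bigr)^2\leq r^2s$.
\end{enumerate}
\end{claim}

These properties persist under small deformations. For (3), this is because passing to a more balanced type neither lowers $\min a_i$ nor raises $\sum a_i^2$. For $s=0$ we take $\nu$ disjoint lines, mapped to $\nu$ general points of $\G$.

Assume the claim for $s$. Let $t$ be a coordinate on $\PP$ such that $f$ is unramified over $t=0$. By (B), we may assume that the $\nu$ quotients $E_i$ of $V$ at the points of this fibre are general. The fibre of $Q^\vee$ at $0$ is then $\widehat\Lambda$. For $l\geq1$ let $T_l\subset\widehat\Lambda$ be the fibre of $\bigoplus_{a_i\geq l}\OO(a_i)$. Summing Proposition~\ref{ss} over $l$, we find $I$ and $x$ such that
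\begin{equation}\label{choice}
\sum_{l\geq1}\dim\bigl(T_l\cap\Phi_I(x)\bigr)\leq\frac{r^2}{h}\sum_{l\geq1}\dim T_l=\frac{r^2}{h}\sum a_i .
\end{equation}

Attach the corresponding balanced curve $R$ to $C$, identifying the points of $x$ with the points of the fibre indexed by $I$. We get a nodal curve $X=C\cup R$, a quotient $E_X$ of $V\otimes\OO_X$, and a map $f_0:X\to\PP$ contracting $R$. Since $H^1(\TT_R(-D))=0$, we have
\[
H^1(\TT_X)=H^1(\TT_X(-1))=0 .
\]

Next, $H^1(R,E_R)=0$ and $H^0(R,E_R)$ injects into $\bigoplus_{i\in I}E_i$. Hence $R^1f_{0*}E_X=0$, and $f_{0*}E_X$ is the sheaf of sections of $W$ whose value at $0$ is killed by $\Phi_I(x)$. It contains $V\otimes\OO$ as a subbundle. By Remark~\ref{elem}, the quotient is obtained from $Q$ by raising $a_i$ by one for $i$ in a set $J$ of $r^2$ indices, and $\sum_{i\in J}a_i$ is the left side of \eqref{choice}. So $\Delta$ changes by
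\[
2\sum_{i\in J}a_i+r^2-\frac{2r^2}{h}\sum a_i-\frac{r^4}{h}\ \leq\ r^2 .
\]

It remains to smooth $X$. Put $\Pi(z)=\prod(z-x_i)$, and consider the curves
\[
t\,\Pi(z)=\epsilon\,\Pi'(z)
\]
in the product of $R$ with a small $t$-disc, both sides being read as forms of degree $m$ in $z$. For $\epsilon=0$ this is $R$ with $m$ discs attached at the $x_i$. For $\epsilon\neq0$ it is a smooth cover of the disc of degree $m$, trivial over a fixed outer annulus if $\epsilon$ is small. Gluing it to the rest of $C$ gives a flat family $f_\epsilon:X_\epsilon\to\PP$ of covers degenerating to $f_0$, with $N(f_\epsilon)=N(f)+m-1=j(s+1)$.

By (A) the quotient $E_X$ extends, and by semicontinuity it is free on $X_\epsilon$. Property (1) follows from \eqref{sigma}, as $E_R$ is semistable. The derived direct image of the family restricts to the vector bundle $f_{0*}E_X$ at $\epsilon=0$, so $f_{\epsilon*}E_\epsilon$ is a small deformation of that bundle. This gives (2) and (3), and proves the claim.

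\medskip

By (3), every $a_i$ is at least $r^2s/h-r\sqrt s$. So we can choose $s=ha/r^2+O(\sqrt a)$ such that $a_i\geq a$ for all $i$. Then
\[
W\cong\OO^j\oplus Q,\qquad\sum(a_i-a)=O(\sqrt a),\qquad N(f)=\frac{jh}{r^2}\,a+O(\sqrt a).
\]

Suppose that $a'=\max a_i>a$. Then $H^1(E(a'-2))\neq0$, so there is a nonzero map $E(a'-2)\to\omega_C$. Choose a modification $E\subset E'$ of length one to which this map does not extend. It lowers $h^1(E(a'-2))$. By Remark~\ref{elem}, its effect on $W$ is therefore to replace one summand $\OO(-a')$ by $\OO(1-a')$. After $\sum(a_i-a)$ such steps we reach $E'\supset E$ with
\[
W':=f_*E'\cong\OO^j\oplus\OO(-a)^h .
\]

Condition \eqref{petri} passes from $E$ to $E'$ by restricting $\psi$, so $V\otimes\OO_C\to E'$ is free. The summands of $\sHom(\OO(-a),W')(-1)$ have degree at least $-1$. Hence restriction to $V\otimes\OO$ gives an isomorphism
\[
H^1(\sEnd W'(-1))\cong H^1(\sHom(V\otimes\OO,W')(-1)).
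\]
Thus $E'$ is free, and $E'(a)$ is the required bundle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For admissible $j$ put $a_j=e_j-e_{j+1}+2n^3$; by (ii), $a_j=O(g)$. We have
\[
\sum_{j\text{ admissible}}j(n-j)\,a_j\leq\sum_{i<l}(e_i-e_l)+O(1)\leq u(e)+O(1).
\]
Glue the bundles of types $a_j\omega_j$ given by Proposition~\ref{block}, using Lemma~\ref{glue}. We obtain a free bundle $E_1$ of type $\sum a_j\omega_j$ on a cover $f_1$, with
\[
N(f_1)\leq\frac{u(e)}{r^2}+c_1\sqrt g,\qquad\sigma(E_1)\leq c_1\sqrt g ,
\]
where $c_1$ depends only on $r$ and $\nu$. Put $g_2=g-N(f_1)$. By (ii), $g_2\geq(c/r^2-c_1)\sqrt g$. We fix $c$ so large that this implies
\begin{equation}\label{room}
\frac{g_2-1}{r}>c_1\sqrt g+n .
\end{equation}

Let $f_2$ be any connected cover of genus $g_2$, and $E_2$ a general bundle on it of rank $r$ and degree $r(g_2+\nu-1)$. Then $E_2(-1)$ has no cohomology, as this is so for a sum of general line bundles of degree $g_2-1$. Hence $f_{2*}E_2$ is trivial, and $E_2$ is free.

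We use the following result of Lange \cite[Satz 2.2]{La}: on a curve of genus $g_2\geq2$, every subbundle $F$ of rank $s<r$ of a general bundle $E_2$ of rank $r$ satisfies
\[
s\deg E_2-r\deg F\geq s(r-s)(g_2-1).
\]
It gives $\sigma(E_2)\leq-(g_2-1)/r$. Gluing $E_1$ and $E_2$, we obtain a free bundle $E$ on a connected cover of genus $g$, with $\sigma(E)<-n$ by \eqref{room}. After a twist by $f^*\OO(a)$, its type $\overline e$ satisfies
\[
|e|-n<|\overline e|\leq|e| .
\]

We compare $\overline e$ with $e$. For $1\leq i<n$ put $L_i(e)=e_1+\dots+e_i-\frac in|e|$. This linear form vanishes on constant sequences, and $\frac1n\leq L_i(\omega_j)\leq n$ for $1\leq j<n$. Since $r$ is admissible, hypothesis (i) gives
\[
L_i(\overline e)-L_i(e)\geq 2n^2-n^2\geq n .
\]
Therefore $\overline e_1+\dots+\overline e_i\geq e_1+\dots+e_i$ for all $i<n$.

Choose $E\subset E'\subset E(1)$ with $E'/E$ of length $|e|-|\overline e|<n$. Then $\sigma(E')<0$, so $E'$ is stable, and it is regular by Lemma~\ref{ops}(ii). Its type $e'$ satisfies $e'_i\geq\overline e_i$ and $|e'|=|e|$, hence $e\preceq e'$. Lemma~\ref{regular} completes the proof.
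\end{proof}

\subsection{Components of Brill--Noether loci}
Let $B(r,d,k)$ be the locus of stable bundles of rank $r$ and degree $d$ on $C$ with $h^0\geq k$. Put $k'=k-d+r(g-1)$. The expected dimension of $B(r,d,k)$ is
\[
\beta=r^2(g-1)+1-kk' .
\]
The next statement extends to higher rank the construction of components in \cite{CPJ,HL}; the splitting types are the same ``balanced plus balanced'' ones.

\begin{cor}\label{BN}
Let $C$ be a general cover of degree $\nu$ and genus $g\geq2$. Let $j$ be admissible, with $j\leq k$ and $n-j\leq k'$, and put
\[
\beta_j=\beta+(k-j)(k'-n+j).
\]
If $\beta_j\geq c(r,\nu)\sqrt g$, then $B(r,d,k)$ has an irreducible component of dimension $\beta_j$. Different indices $j$ give different components.
\end{cor}
\begin{proof}
Let $W_+$ and $W_-$ be the balanced bundles on $\PP$ of ranks $j$ and $n-j$, with $\chi(W_+)=k$ and $\chi(W_-)=-k'$. The summands of $W_+$ have degree at least $0$, and those of $W_-$ have degree at most $-2$. The type $e$ of $W_+\oplus W_-$ satisfies (i) of Theorem~\ref{main}, and
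\[
u(e)=-\chi(W_+^\vee\otimes W_-)=jk'+(n-j)(k-j)=r^2(g-1)+1-\beta_j .
\]
So (ii) holds as well. Let $E$ be a stable regular bundle of type $e$. It suffices to show that every $E'\in B(r,d,k)$ near $E$ has type $e$.

Such an $E'$ has $h^0=k$ and $h^1=k'$. The number of summands of $f_*E'$ of degree at least $0$ is $k-h^0(E'(-1))$, which is at least $j$ by semicontinuity. The number of summands of degree at most $-2$ is $k'-h^1(E'(1))$, which is at least $n-j$. Hence $f_*E'=W'_+\oplus W'_-$, where $W'_\pm$ has the same rank and degree as $W_\pm$. It follows that
\[
h^1(\sEnd f_*E')=u(e)+h^1(\sEnd W'_+)+h^1(\sEnd W'_-).
\]
The left side is at most $u(e)$, again by semicontinuity. So $W'_+$ and $W'_-$ are balanced, and $E'$ has type $e$.
\end{proof}

\begin{remark}
Suppose that $r\leq k\leq\nu/r^2$, or that $r=2\leq k<\nu$ and $\nu\geq6$. Then all of $r,\dots,k$ are admissible. If $k'\geq n-r$ and $\beta\geq c\sqrt g$, the locus $B(r,d,k)$ therefore has at least $k-r+1$ components, of dimensions $\beta_r,\dots,\beta_k$. The last one has the expected dimension $\beta$.
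\end{remark}

\end{document}
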